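\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Jv}{\mathfrak{J}^\eps}
\newcommand{\Jl}{\underline{J}^\eps}
\newcommand{\Ju}{\overline{J}^\eps}
\newcommand{\dv}{\operatorname{div}}
\def\bar{\overline}

\begin{document}
\title{Long-Run Average Harvesting under Wideband Noise:\\ Sharp Rates of Near Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study long-run average harvesting of the predator in a predator-prey system driven by wideband noise with correlation time $\eps^2$. Nguyen and Yin showed that nearly optimal policies of the limit diffusion are nearly optimal for this system as $\eps\to0$. Under their assumptions, we prove that the two optimal yields differ by $O(\eps)$, and that this order cannot be improved. A corrected diffusion problem gives the optimal yield, and a policy attaining it, up to $O(\eps^2)$. These bounds hold almost surely and against all nonanticipative controls, although the data are only Lipschitz. For concave increasing revenue, the optimal policy of the uncorrected diffusion loses $o(\eps)$. For saturating revenue its loss is of exact order $\eps^2$.

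\bigskip
\noindent{\bf Keywords.} Harvesting policy; long-run-average control; wideband noise; rate of convergence; optimality gap.

\bigskip
\noindent{\bf Subject Classification.} 60H10, 92D25, 93E20.
\end{abstract}

\section{Introduction}\label{sec:int}
A sustainable harvesting policy is judged by what it yields per unit time over an unlimited horizon. For a single population driven by Brownian motion, the best such policies are well understood; see \cite{AH,HNUW}. Real environments, however, have a positive correlation time. A manager who computes a policy from a diffusion model therefore needs to know how much yield the idealization costs.

We consider this question for the model of Nguyen and Yin \cite{NY}. The prey $X^\eps$ and the predator $Y^\eps$ satisfy
\begin{equation}\label{model}
\begin{cases}
\dot X^\eps=X^\eps\big[a_1-b_1X^\eps-c_1Y^\eps+\eps^{-1}r_1(\xi^\eps(t))\big],\\
\dot Y^\eps=Y^\eps\big[-a_2-h(Y^\eps)u(t)-b_2Y^\eps+c_2X^\eps+\eps^{-1}r_2(\xi^\eps(t))\big].
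\end{cases}
\end{equation}
Here $a_i,b_i,c_i>0$, and $\xi^\eps(t)=\xi(t/\eps^2)$ for an ergodic jump process $\xi$. The effort $u(t)$ lies in $[0,M]$, and $h$ is its effectiveness. The aim is to maximize the pathwise long-run average of the revenue $\Phi(Y^\eps h(Y^\eps)u)$. (The displayed model in the arXiv version of \cite{NY} has $+a_2$. Its persistence condition and its boundary analysis use the death rate $-a_2$, as we do.)

Kushner and Runggaldier \cite{KR} gave abstract conditions under which controls designed for a diffusion limit are nearly optimal under wideband noise. Nguyen and Yin verified these for \eqref{model}. Their main result \cite[Theorem 3.2 of the arXiv version]{NY} states that, for each $\delta>0$, some locally Lipschitz policy of the limit is $3\delta$-optimal among Markov feedbacks once $\eps$ is small enough. The proof uses weak convergence and gives no rate.

Rates are known for other models. Ata and Gurvich \cite{AG} bound optimality gaps for queues. The closest quantitative work we know is that of Abeille, Bouchard, and Croissant \cite{ABC}, on ergodic control of processes with small independently marked jumps. Under a contraction hypothesis they obtain, in our scaling, the rate $\eps^\gamma$ for every $\gamma<1$. They also construct a first-order correction under additional smoothness assumptions. Their results do not apply to \eqref{model}, whose noise is correlated in time and whose drift is not assumed contractive.

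We prove that the optimal yield of \eqref{model} is within $O(\eps)$ of that of the diffusion, and that this order is attained. With no further hypothesis, we construct a policy that loses only $O(\eps^2)$. For saturating revenues such as $\Phi(s)=s/(c+s)$, we show that the loss of the uncorrected policy has exact order $\eps^2$.

The main obstacle is regularity. A second-order expansion formally involves four derivatives of the solution of the Hamilton-Jacobi-Bellman (HJB) equation, whereas only three weak derivatives are available. We move the missing derivative onto the occupation measure. The key estimate is that, under every control, this measure has a uniformly square integrable density down to the scale $\eps^2$. Several of our tools are borrowed. The correctors are the perturbed test functions of \cite{BP,KR}, and the idea of correcting the limit HJB equation appears in \cite{ABC}. The Fourier estimate is a mode-by-mode hypocoercivity argument in the spirit of \cite{BDMMS}. The treatment of the mollified drift follows the commutator idea of \cite{DL}.

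Section \ref{sec:form} sets up the problem, Section \ref{sec:main} states the results, and Section \ref{sec:pf} proves them. Section \ref{sec:rem} records what remains open. The facts we need about elliptic equations are proved in the appendix.

\section{Formulation}\label{sec:form}
Let $\xi$ be a pure jump Markov process on a compact metric space $\Sc$, with transition function $P_t$ and generator
$$Q\phi(w)=q(w)\int_\Sc[\phi(\tilde w)-\phi(w)]\Lambda(w,d\tilde w),\qquad q\text{ bounded}.$$
A bar denotes the average in $w$ with respect to the invariant law $\nu$, and never complex conjugation. We write $|\cdot|_\nu$ for the norm of $L^2(\nu)$. Put
$$\Gamma\phi=\int_0^\infty(P_t\phi-\bar\phi)\,dt,\qquad \psi=\Gamma r,\qquad A=(a_{ij})=\bar{r\psi^\top+\psi r^\top}.$$
Throughout we make the following assumptions, all of which are used in \cite{NY}.
\begin{itemize}
\item[(A1)] $\sup_w\|P_t(w,\cdot)-\nu\|_{TV}\le C_0e^{-\gamma_0t}$ for some $\gamma_0>0$. The function $r=(r_1,r_2)$ is bounded and Borel, $\bar r=0$, and $A$ is positive definite.
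\item[(A2)] $\lambda:=c_2a_1-b_1a_2>0$.
\item[(A3)] $h:\R_+\to[0,1]$ and $\Phi:\R_+\to\R_+$ are Lipschitz and vanish at $0$.
\end{itemize}
Then $Q\Gamma\phi=\Gamma Q\phi=\bar\phi-\phi$. The matrices $\bar{rr^\top}$ and $\bar{\psi\psi^\top}$ are positive definite, since a null vector of either is a null vector of the quadratic form of $A$. For $\zeta\in\mathbb C^2$ define the following polynomials in $\zeta$:
$$\psi_1=\zeta\cdot\psi,\quad \kappa_2=\bar{(\zeta\cdot r)\psi_1}=\tfrac12\zeta\cdot A\zeta,\quad \psi_2=\Gamma[(\zeta\cdot r)\psi_1],\quad \kappa_3=\bar{(\zeta\cdot r)\psi_2}.$$
The function $e_\eps=1+\eps\psi_1+\eps^2\psi_2$ satisfies
\begin{equation}\label{eig}
(Q+\eps\zeta\cdot r)e_\eps=\eps^2\kappa_2+\eps^3(\zeta\cdot r)\psi_2.
\end{equation}

We use the logarithmic coordinates $z=(z_1,z_2)=(\ln x,\ln y)$, and all derivatives are taken in $z$. Set $\Delta_A=\kappa_2(D)$ and $\T=\kappa_3(D)$. The third-order operator $\T$ measures the skewness of the noise. Let
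$$g(z,u)=\big(a_1-b_1x-c_1y,\ -a_2-h(y)u-b_2y+c_2x\big),\qquad \varphi(z,u)=\Phi(yh(y)u).$$
Then \eqref{model} reads $\dot Z=g(Z,u)+\eps^{-1}r(\xi^\eps)$. The generators of $(Z,\xi^\eps)$ and of the limit diffusion are
$$\op^\eps_u=\eps^{-2}Q+(\eps^{-1}r+g(z,u))\cdot D,\qquad \op_u=\Delta_A+g(z,u)\cdot D.$$
Put $B(z)=1+c_2x+c_1y$. Since $|\dot B|\le CB/\eps$ whenever $B$ is increasing and $|\dot Z|\le CB+C/\eps$, solutions are global.

A control is \emph{admissible} if it is progressively measurable for a filtration in which $\xi^\eps$ is Markov with generator $\eps^{-2}Q$. Let $\Jl(u)$ and $\Ju(u)$ be the lower and upper limits of $T^{-1}\int_0^T\varphi(Z,u)\,dt$ as $T\to\infty$. Define
$$\Jv=\sup\ \operatorname{ess\,sup}\Ju(u),$$
the supremum being over all admissible controls and all initial states $(z,w)$. This is at least the value over Markov feedbacks used in \cite{NY}. Relaxed controls may be included without changing any proof.

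A discontinuous feedback need not define a solution of \eqref{model}. We say that an admissible control \emph{implements} a Borel map $v(z,w)$ if, at every time, $u(t)=v(z',\xi^\eps(t))$ for some $z'$ with $|z'-Z(t)|\le\eps^3$. Such a control always exists: reset $z'$ to $Z(t)$ whenever their distance reaches $\eps^3$. If $v$ is locally Lipschitz, the exact feedback also implements $v$. \emph{A statement about $\Jl(v)$ or $\Ju(v)$ means that it holds almost surely, for every implementation and every initial state.}

Finally, call $f$ \emph{tempered} if for every $\theta>0$ there are $C,k$ with $|f|\le Ce^{\theta|z|}B^k$. Products of tempered functions are tempered. The symbol $\varpi\ge1$ denotes a continuous tempered function. Like the positive constants $C$ and $c$, it may change from line to line but does not depend on $\eps$ or on the control. Let $\Bb_t(z)$ be the ball of radius $t$ about $z$, and let $\X^m$ be the set of $f$ for which $\|f\|_{W^{m,6}(\Bb_1(z))}$ is tempered. A family is \emph{bounded} in $\X^m$ if one tempered bound serves for all its members. By Morrey's inequality, $f\in\X^1$ implies
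\begin{equation}\label{morrey}
|f|\le\varpi,\qquad |f(z)-f(z')|\le\varpi(z)|z-z'|^{2/3}\quad\text{for }|z-z'|\le1.
\end{equation}

\section{Main Results}\label{sec:main}
Let $H(z,p)=\max_{u\in[0,M]}[g(z,u)\cdot p+\varphi(z,u)]$. We use the HJB equation of the limit diffusion and a corrected version of it:
\begin{gather}
\Delta_AV+H(z,DV)=\rho^*,\label{hjb}\\
\Delta_AV_\eps+\int_\Sc H\big(z,DV_\eps+\eps D^2V\psi(w)\big)\nu(dw)+\eps\T V=\rho_\eps.\label{hjbe}
\end{gather}
Once $V$ is known, \eqref{hjbe} is again a second-order equation in $z$ alone. The next lemma is proved in the appendix.

\begin{lm}\label{lm:hjb}
Equation \eqref{hjb} has a unique solution $(V,\rho^*)\in\X^2\times\R$ with $V(0)=0$, and $V\in\X^3$. For $0<\eps\le1$, equation \eqref{hjbe} has a unique solution $(V_\eps,\rho_\eps)\in\X^2\times\R$ with $V_\eps(0)=0$. The functions $W_\eps=(V_\eps-V)/\eps$ are bounded in $\X^2$, and $|\rho_\eps-\rho^*|\le C\eps$.
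\end{lm}

Put
$$p_\eps(z,w)=DV+\eps\sigma_\eps,\qquad \sigma_\eps(z,w)=DW_\eps+D^2V\psi(w).$$
Let $v^*(z)$ and $v_\eps(z,w)$ be Borel maximizers in $H(z,DV(z))$ and $H(z,p_\eps(z,w))$, respectively. By the usual verification argument \cite[Chapter 3]{ABG}, $\rho^*$ is the optimal yield of the limit diffusion and $v^*$ attains it.

\begin{thm}\label{thm1}
Assume {\rm(A1)--(A3)}. There are $C,\eps_0>0$ such that, for $\eps\le\eps_0$,
\begin{itemize}
\item[\rm(a)] $|\Jv-\rho_\eps|\le C\eps^2$ and $\Jl(v_\eps)\ge\Jv-C\eps^2$;
\item[\rm(b)] $|\Jv-\rho^*|\le C\eps$ and $\Jl(v^*)\ge\Jv-C\eps$.
\end{itemize}
Moreover, for each $\iota>0$ there is a Lipschitz feedback $v(z)$, independent of $\eps$, such that $\Jl(v)\ge\Jv-\iota$ for all small $\eps$.
\end{thm}

The last assertion recovers the near optimality proved in \cite{NY}, now against all admissible controls. For concave revenue, the policy $v^*$ is more accurate than the value $\rho^*$.

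\begin{thm}\label{thm2}
Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[\rm(a)] If $\Phi$ is concave and strictly increasing, then
$$\Jv=\rho^*+\eps\rho_1+o(\eps),\qquad \Jl(v^*)\ge\Jv-o(\eps),$$
where $\rho_1$ is the unique constant for which $\op_{v^*}W+\T V=\rho_1$ has a solution $W\in\X^2$.
\item[\rm(b)] Suppose that $\Phi\in C^2$ with $\Phi''(s)\le-c(1+s)^{-k}$ for some $c,k>0$, and that $h\in C^1$ is positive on $(0,\infty)$. Then $v^*$ is locally Lipschitz, and there are $C,c'>0$ such that, for all small $\eps$,
$$\Jv-C\eps^2\le\Jl(v^*)\le\Ju(v^*)\le\Jv-c'\eps^2.$$
\end{itemize}
\end{thm}

Part (a) covers the linear revenue $\Phi(s)=s$, and part (b) covers $\Phi(s)=s/(c+s)$. These are the two examples given in \cite{NY}. The last theorem shows that the order of $|\Jv-\rho^*|$ in Theorem \ref{thm1}(b) is optimal.

\begin{thm}\label{thm3}
Let $a_1=3$, $a_2=b_1=b_2=c_1=c_2=1$, $\Phi(s)=s$, and $h(y)=1-e^{-y}$. There is a four-state environment satisfying {\rm(A1)} such that $\rho_1\ne0$ for all sufficiently small $M>0$.
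\end{thm}

\section{Proofs of Results}\label{sec:pf}
Choose $l_1\in(a_2/a_1,c_2/b_1)$, which is possible by (A2), and $l_2>c_1/b_2$. Define
$$\V_{\theta,k}=E_1+E_2+B^k,\qquad E_1=(x^{l_1}y)^{-\theta},\quad E_2=(y^{l_2}/x)^{2l_1\theta}.$$
Every derivative of $\V_{\theta,k}$ is $O(\V_{\theta,k})$. Also $ce^{c\theta|z|}\le\V_{\theta,k}\le C(e^{C\theta|z|}+B^k)$, where the constants in the exponents do not depend on $\theta$ or $k$. Hence a tempered function is, for each $\theta$, of order $o(\V_{\theta,k})$ at infinity for some $k$.

\begin{lm}\label{lm:lyap}
There is $\theta_0>0$ such that, for $0<\theta\le\theta_0$ and $k\ge2$, the function $\V=\V_{\theta,k}$ satisfies $\op_u\V\le C-cB\V$ for all $u\in[0,M]$. The constants may depend on $\theta$ and $k$.
\end{lm}

\begin{proof}
We have
\begin{align*}
g\cdot(-l_1,-1)&=-(l_1a_1-a_2)-(c_2-l_1b_1)x+(l_1c_1+b_2)y+h(y)u,\\
g\cdot(-1,l_2)&=-a_1-l_2a_2-(l_2b_2-c_1)y+(b_1+l_2c_2)x-l_2h(y)u.
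\end{align*}
Since $h(y)\le Cy$, for small $\theta$ this gives
$$\op_uE_1\le E_1(-cB+Cy),\qquad \op_uE_2\le E_2(-cB+Cx).$$
The terms in $xy$ cancel in $g\cdot DB$, so $\op_uB^k\le B^k(C-cB)$. The term $CyE_1$ can exceed $cBE_1/2$ only where $y\ge c'B$. There $yE_1\le CBx^{-l_1\theta}\le CBE_2^{1/2}$. The term $CxE_2$ can exceed $cBE_2/2$ only where $x\ge c'B$. There $xE_2\le CB^2$, provided $2l_1l_2\theta\le1$. Both are absorbed when the three inequalities are added.
\end{proof}

Let $\mu_T=T^{-1}\int_0^T\delta_{(Z(t),\xi^\eps(t),u(t))}\,dt$ be the occupation measure.

\begin{lm}\label{lm:occ}
Fix $k\ge2$ and let $\V=\V_{\theta_0/2,k}$. For small $\eps$ and any admissible control, the following holds almost surely. Every sequence $T\to\infty$ has a subsequence along which $\mu_T$ converges weakly to a probability measure $\mu$ and $\int\varphi\,d\mu_T\to\int\varphi\,d\mu$. The $w$-marginal of $\mu$ is $\nu$, and
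\begin{equation}\label{stat}
\int\V\,d\mu\le C,\qquad \int\op^\eps_u(\phi\chi)\,d\mu=0
\end{equation}
for all $\phi\in C_c^\infty(\R^2)$ and bounded Borel $\chi$ on $\Sc$. Any closed constraint satisfied by $(Z(t),\psi(\xi^\eps(t)),u(t))$ for all $t$ is satisfied $\mu$-a.e.
\end{lm}

\begin{proof}
Let $\V^\eps=e_\eps(D)\V$, which is comparable to $\V$ for small $\eps$. By \eqref{eig} and Lemma \ref{lm:lyap},
$$\op_u^\eps\V^\eps=\op_u\V+O(\eps B\V)\le C-c\V^\eps.$$
The same inequality for $\V_{\theta_0,2k}\asymp\V^2$ gives $\sup_t\E\V^2(Z(t))<\infty$. The Dynkin martingale of $\V^\eps$ has bracket at most $C\int_0^T\V^2dt$, so it is $o(T)$ almost surely. As $\V^\eps\ge0$, we obtain $\limsup\int\V\,d\mu_T\le C$. This gives tightness, the first part of \eqref{stat}, and uniform integrability of $\varphi\le CB$.

Take a countable $\mathbb Q$-algebra $\mathcal C$ of bounded Borel functions that is stable under $Q$ and contains the $r_i$, the $\psi_i$, and a dense subset of $C(\Sc)$. Almost surely, the time averages of $\chi$ and of $|\chi-\chi'|$ converge to their $\nu$-means for all $\chi,\chi'\in\mathcal C$. So the $w$-marginal of $\mu$ is $\nu$. Approximating $\chi\in\mathcal C$ in $L^1(\nu)$ by continuous functions shows that the integrals of $\phi(z,u)\chi(w)$ converge for $\phi\in C_c$. In particular the laws of $(z,\psi(w),u)$ converge, which gives the last assertion.

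The Dynkin martingale of $\phi\chi$ is also $o(T)$. This proves the identity in \eqref{stat} for $\chi\in\mathcal C$ and countably many $\phi$. The general case follows by density, because $Q$ is bounded on $L^2(\nu)$.
\end{proof}

We call these measures $\mu$ \emph{stationary}. The rest of the argument is deterministic.

For $k\ge1$ let $\theta_k=\theta_*k/(k+1)$ and
$$\omega_k=(x^{-\theta_k}+x^k)(y^{-\theta_k}+y^k)=\sum_{\eta\in I_k}e^{\eta\cdot z},\qquad \|f\|_k=\|\omega_kf\|_{L^2(dz\otimes\nu)},$$
where $I_k=\{-\theta_k,k\}^2$. We fix $\theta_*>0$ so small that each $\omega_k^3$ is bounded by a multiple of some $\V_{\theta_0/2,k'}$. Note that $B\omega_k\le C\omega_{k+1}$. Given $\varpi$ and $k$, we have $\varpi\omega_k\le C\omega_{k'}$ and $\varpi/\omega_{k'}\in L^2(dz)$ for large $k'$. Only finitely many indices will be used, so for small $\eps$ all the moments of $\mu$ that occur are bounded by \eqref{stat}.

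Let $\varrho$ be an even smooth probability density whose positivity set is $\Bb_1(0)$, and let $\varrho_t=t^{-2}\varrho(\cdot/t)$. Put $\delta=L\eps^2\le1$, where the constant $L\ge1$ is chosen in Lemma \ref{lm:dens}. Write a stationary measure as $\mu=\mu_w(dz,du)\nu(dw)$, and define
$$n(z,w)=\int\varrho_\delta(z-z')\,\mu_w(dz',du),\qquad j(z,w)=\int\varrho_\delta(z-z')g(z',u)\,\mu_w(dz',du).$$
Then $|j|\le CBn$. By Minkowski's and Jensen's inequalities, $\|n\|_k\le C/\delta$. Taking $\phi=\varrho_\delta(z-\cdot)$ in \eqref{stat} gives
\begin{equation}\label{fp}
\eps^{-2}Q^*n-\eps^{-1}r\cdot Dn=\dv j,
\end{equation}
where $Q^*$ is the adjoint of $Q$ in $L^2(\nu)$.

We need a Poincar\'e inequality. By (A1) and interpolation between $L^1(\nu)$ and $L^\infty(\nu)$, the operator $\Gamma$ is bounded on $L^2(\nu)$. By invariance of $\nu$,
$$\mathcal E(\phi):=-\operatorname{Re}(Q\phi,\phi)_\nu=\frac12\iint q(w)|\phi(\tilde w)-\phi(w)|^2\Lambda(w,d\tilde w)\nu(dw).$$
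Hence $|Q\phi|_\nu^2\le C\mathcal E(\phi)$ by Cauchy--Schwarz, and
\begin{equation}\label{poinc}
|\phi-\bar\phi|_\nu^2=|\Gamma Q\phi|_\nu^2\le C\mathcal E(\phi).
\end{equation}

\begin{lm}\label{lm:four}
Let $(n,j)$ be any real solution of \eqref{fp}, not necessarily of one sign, with $\|n\|_k+\|j\|_k<\infty$. For $\eta\in I_k$ and $\zeta=\eta+i\tau$, let $N=\int e^{\zeta\cdot z}n\,dz$ and $J=\int e^{\zeta\cdot z}j\,dz$. Put $S=|N|_\nu+|J|_\nu$ and $d=|N-\bar N|_\nu$. For small $\eps$ and a.e. $\tau\in\R^2$,
\begin{gather}
\min(1,\eps|\zeta|)\,|\bar N|\le Cd+C\eps|J|_\nu,\label{s0}\\
|N|_\nu\le C\big(|\zeta|^{-1}+\eps^2|\zeta|\big)S,\qquad d\le C\big(\eps+\eps^2|\zeta|\big)S.\label{s1}
\end{gather}
\end{lm}

\begin{proof}
Equation \eqref{fp} becomes
\begin{equation}\label{fpf}
(Q^*+\eps\zeta\cdot r)N=-\eps^2\zeta\cdot J.
\end{equation}
Since $Q^*1=0$ and $|\zeta\cdot r|_\nu\ge c|\zeta|$, we get
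$$\eps|\zeta||\bar N|\le C(1+\eps|\zeta|)d+C\eps^2|\zeta||J|_\nu,$$
which is \eqref{s0}. Next take the real part of the inner product of \eqref{fpf} with $N$. The term containing $\tau\cdot r$ drops out. As $\bar r=0$, the mean of $(\eta\cdot r)|N|^2$ is $O(d|N|_\nu)$. By \eqref{poinc}, $d^2\le C\eps d|N|_\nu+C\eps^2|\zeta|S|N|_\nu$, and so
\begin{equation}\label{dd}
d\le C\eps|N|_\nu+C\eps\big(|\zeta|S|N|_\nu\big)^{1/2}.
\end{equation}
Together with \eqref{s0}, this yields
$$|N|_\nu\le C(\eps+|\zeta|^{-1})\Big[|N|_\nu+\big(|\zeta|S|N|_\nu\big)^{1/2}\Big]+C\eps S.$$
For small $\eps$ and large $|\zeta|$, Young's inequality gives the first bound in \eqref{s1}. For bounded $|\zeta|$ that bound is trivial. The second bound follows from the first and \eqref{dd}.
\end{proof}

\begin{lm}\label{lm:dens}
For each $k\ge2$ there are $L$ and $C$ such that, for small $\eps$, every stationary measure satisfies $\|n\|_k\le C$.
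\end{lm}

\begin{proof}
Constants in this proof do not depend on $L$.

\emph{Step 1: an energy estimate.} Let $n^\sharp(z,w)=\delta^{-2}\mu_w(\Bb_\delta(z)\times[0,M])$. Since $\varrho*\varrho\ge c$ on $\Bb_1(0)$, we have $cn\le n^\sharp\le Cn*\varrho_\delta$. Hence $\|n^\sharp\|_k\le C\|n\|_k$.

Let $g^\flat(z)$ be a locally Lipschitz vector field. Suppose that on $\Bb_1(z)$ we have $1+|g^\flat|+|Dg^\flat|\le\beta_1(z)$, and $|g(\cdot,u)-g^\flat|\le\beta_2(z)$ $\mu$-a.e. Differentiating
$$j-g^\flat n=\int\varrho_\delta(z-z')[g(z',u)-g^\flat(z)]\,\mu_w(dz',du)$$
gives $|\dv(j-g^\flat n)|\le C(\beta_1+\beta_2/\delta)n^\sharp$. Multiply \eqref{fp} by $e^{2\eta\cdot z}n$ and integrate, using integration by parts in the terms $r\cdot Dn$ and $\dv(g^\flat n)$. This gives
$$\eps^{-2}\int e^{2\eta\cdot z}\mathcal E(n)\,dz\le\eps^{-1}\int e^{2\eta\cdot z}\,\bar{(\eta\cdot r)n^2}\,dz+C\int e^{2\eta\cdot z}(\beta_1+\beta_2/\delta)|n^\sharp|_\nu^2\,dz.$$
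The mean of $(\eta\cdot r)n^2$ is $O(|n-\bar n|_\nu|n|_\nu)$. By \eqref{poinc} and Young's inequality,
\begin{equation}\label{energy}
\|n-\bar n\|_k^2\le C\eps^2\int\omega_k^2\,(\beta_1+\beta_2/\delta)\,|n^\sharp|_\nu^2\,dz.
\end{equation}
The controlled part of the drift is bounded, so we may take $g^\flat=g(\cdot,0)$, $\beta_1=CB$, and $\beta_2=M$. Then
\begin{equation}\label{en2}
\|n-\bar n\|_k\le C\eps\|n\|_{k+1}+CL^{-1/2}\|n\|_k.
\end{equation}

\emph{Step 2: the averaged density.} Let $\tilde n=\bar n*\varrho_\eps$. Its transform is $\bar N$ times a multiplier that is $O((1+\eps|\zeta|)^{-2})$ and differs from $1$ by $O(\min(1,\eps|\zeta|))$. By Plancherel's theorem, \eqref{s1}, and \eqref{s0},
\begin{equation}\label{tn}
\|\tilde n\|_k+\|D\tilde n\|_k\le C\|n\|_{k+1},\qquad \|\bar n-\tilde n\|_k\le C\|n-\bar n\|_k+C\eps\|n\|_{k+1}.
\end{equation}
These bounds hold for $k=1$ as well. For $k\ge2$, H\"older's inequality, \eqref{stat}, and the embedding $H^1(\R^2)\subset L^4(\R^2)$ therefore give
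$$\|\tilde n\|_k\le\|\tilde n\|_{L^4}^{2/3}\|\omega_k^3\tilde n\|_{L^1}^{1/3}\le C\|n\|_k^{2/3}.$$

\emph{Step 3: conclusion.} Combining this with \eqref{en2} and \eqref{tn},
$$\|n\|_k\le C\|n\|_k^{2/3}+CL^{-1/2}\|n\|_k+C\eps\|n\|_{k+1}.$$
Choose $L$ so that $CL^{-1/2}\le1/2$ for both of the indices $k$ and $k+1$. Then $\|n\|_k\le C+C\eps\|n\|_{k+1}$, and likewise for $k+1$. Hence $\|n\|_k\le C+C\eps^2\|n\|_{k+2}\le C$, because $\|n\|_{k+2}\le C/\delta$.
\end{proof}

We fix $L$ for an index larger than all those needed below. Write $\langle\cdot,\cdot\rangle$ for the pairing with respect to $dz\otimes\nu$, and put $F_\eps(z,w)=H(z,p_\eps(z,w))$.

\begin{lm}\label{lm:exp}
There is $k$ such that, for small $\eps$, every solution $(n,j)$ of \eqref{fp} as in Lemma \ref{lm:four} satisfies
$$|\mathcal I_\eps(n,j)|\le C\eps^2(\|n\|_k+\|j\|_k),\qquad\text{where }\ \mathcal I_\eps(n,j):=\langle F_\eps-\rho_\eps,n\rangle-\langle p_\eps,j\rangle.$$
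\end{lm}

\begin{proof}
By Lemma \ref{lm:hjb}, $\sigma_\eps(\cdot,w)$ is bounded in $\X^1$, uniformly in $\eps$ and $w$. So is $F_\eps(\cdot,w)$, and $|F_\eps-\bar F_\eps|\le\eps\varpi$. By \eqref{hjbe}, the function
$$f:=\Delta_A(V+\eps W_\eps)+\eps\T V=\rho_\eps-\bar F_\eps$$
is bounded in $\X^1$ too. We have $\mathcal I_\eps=\langle F_\eps-\bar F_\eps,n-\bar n\rangle-\mathcal B(V,W_\eps)$, where
$$\mathcal B(V,W)=\langle\Delta_A(V+\eps W)+\eps\T V,\bar n\rangle+\langle D(V+\eps W)+\eps D^2V\psi,j\rangle.$$

Use the partition of unity $\chi_\eta=e^{\eta\cdot z}/\omega_k$, $\eta\in I_k$, whose members satisfy $|D^m\chi_\eta|\le C\chi_\eta$. For $\phi$ among the functions above write $\chi_\eta\phi=\int e^{\zeta\cdot z}\hat\phi(\tau)\,d\tau$, so that $\hat\phi$ is the normalized Fourier transform of $\phi/\omega_k$. For large $k$, the bounds in $\X^m$ imply that $|\zeta|^m\hat\phi$ is bounded in $L^2(d\tau)$. For $G=F_\eps-\bar F_\eps$, the functions $\eps^{-1}|\hat G|_\nu$ and $|\zeta||\hat G|_\nu$ are bounded in $L^2(d\tau)$. By \eqref{s1},
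$$|\langle\chi_\eta G,n-\bar n\rangle|\le C\int|\hat G|_\nu(\eps+\eps^2|\zeta|)S\,d\tau\le C\eps^2\|S\|_{L^2}.$$

Since $\mathcal B$ is linear in the pair $(V,W)$, it remains to bound $\mathcal B(\chi_\eta V,\chi_\eta W_\eps)$. Put
$$f_\eta=\Delta_A(\chi_\eta V_\eps)+\eps\T(\chi_\eta V)=\chi_\eta f+[\Delta_A,\chi_\eta]V_\eps+\eps[\T,\chi_\eta]V.$$
The commutators have orders one and two, so $e^{-\eta\cdot z}f_\eta$ is bounded in $H^1$. Its transform is $\hat f_\eta=(\kappa_2+\eps\kappa_3)\hat V+\eps\kappa_2\hat W_\eps$. Thus $\mathcal B(\chi_\eta V,\chi_\eta W_\eps)=\int\Xi\,d\tau$, where
$$\Xi=\hat f_\eta\bar N+\hat V\,\bar{(1+\eps\psi_1)\zeta\cdot J}+\eps\hat W_\eps\,\bar{\zeta\cdot J}.$$
We claim that
\begin{equation}\label{xi}
|\Xi|\le C\eps^2\big(|\zeta||\hat f_\eta|+|\zeta|^3|\hat V|+|\zeta|^2|\hat W_\eps|\big)S.
\end{equation}

If $|\zeta|>1/\eps$, then $|\bar N|\le C\eps^2|\zeta|S$ by \eqref{s1}, and \eqref{xi} holds term by term.

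If $|\zeta|\le1/\eps$, then $|\bar N|\le CS/|\zeta|$ and $d\le C\eps S$. Multiply \eqref{fpf} by $e_\eps$, average, and use \eqref{eig}. This gives
$$(\kappa_2+\eps\kappa_3)\bar N+\bar{(1+\eps\psi_1)\zeta\cdot J}=-\eps\,\bar{(\zeta\cdot r)\psi_2(N-\bar N)}-\eps^2\,\bar{\psi_2\,\zeta\cdot J}=O(\eps^2|\zeta|^3S).$$
Consequently $\kappa_2\bar N+\bar{\zeta\cdot J}=O(\eps|\zeta|^2S)$. These two expressions are the coefficients of $\hat V$ and of $\eps\hat W_\eps$ in $\Xi$, so \eqref{xi} follows.

The Cauchy--Schwarz inequality and Plancherel's theorem complete the proof.
\end{proof}

Define the nonnegative gaps
\begin{align*}
R_\eps(z,w,u)&=F_\eps(z,w)-g(z,u)\cdot p_\eps(z,w)-\varphi(z,u),\\
R_0(z,u)&=H(z,DV)-g(z,u)\cdot DV-\varphi(z,u).
\end{align*}
They satisfy $|R_\eps-R_0|\le\eps\varpi$. By \eqref{morrey}, each of $p_\eps$, $F_\eps$, $R_\eps$, $R_0$ changes by at most
\begin{equation}\label{mod}
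\varpi(z)\big(|z-z'|+\eps|z-z'|^{2/3}\big)
\end{equation}
between points $z,z'$ at distance at most $1$. From the definitions of $n$ and $j$, every stationary $\mu$ satisfies the exact identity
\begin{equation}\label{main}
\int\varphi\,d\mu=\rho_\eps-\int R_\eps\,d\mu+\mathcal I_\eps(n,j)+\mathcal M_\eps(\mu),
\end{equation}
where
$$\mathcal M_\eps(\mu)=\int\big[(F_\eps-F_\eps*\varrho_\delta)-g\cdot(p_\eps-p_\eps*\varrho_\delta)\big]\,d\mu.$$
We have $\mathcal M_\eps=O(\eps^2)$ by \eqref{mod}, and $\mathcal I_\eps=O(\eps^2)$ by Lemmas \ref{lm:dens} and \ref{lm:exp}. Both bounds are uniform in $\mu$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $R_\eps\ge0$, \eqref{main} and Lemma \ref{lm:occ} give $\Jv\le\rho_\eps+C\eps^2$. Under an implementation of $v_\eps$, \eqref{mod} gives $R_\eps\le\eps^3\varpi$ along the path, and hence $\mu$-a.e. So $\Jl(v_\eps)\ge\rho_\eps-C\eps^2$, which proves (a). Under an implementation of $v^*$ we have $R_0\le\eps^3\varpi$, and hence $R_\eps\le\eps\varpi$. Together with $|\rho_\eps-\rho^*|\le C\eps$, this proves (b).

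For the last assertion take the Lipschitz feedback $v=v^**\varrho_t$. By Lemma \ref{lm:dens},
$$\int R_0\,d\mu\le\langle R_0(\cdot,v),n\rangle+C_t\eps^2\le C\|R_0(\cdot,v)/\omega_k\|_{L^2}+C_t\eps^2.$$
As $t\to0$ we have $v\to v^*$ a.e., so the last norm tends to $0$ by dominated convergence. Fix $t$ small and apply \eqref{main}.
\end{proof}

Call $z$ a \emph{tie} if the zeros $u$ of $R_0(z,\cdot)$ give more than one value of $h(y)u$. The definitions of the gaps imply
\begin{equation}\label{gap}
R_\eps(z,w,u)\le R_0(z,u)+\eps|\sigma_\eps|\,h(y)\,|v_\eps(z,w)-u|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
By Lemma \ref{lm:tie}, the ties form a null set. At every other point $H(z,\cdot)$ is differentiable at $DV(z)$, with gradient $g(z,v^*(z))$. Subtracting \eqref{hjb} from \eqref{hjbe} gives
$$\Delta_AW_\eps+\eps^{-1}\big[\bar{H(z,DV+\eps\sigma_\eps)}-H(z,DV)\big]+\T V=(\rho_\eps-\rho^*)/\eps.$$
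Along subsequences, $W_\eps$ converges in $C^1_{\rm loc}$ and weakly in $W^{2,6}_{\rm loc}$ to some $W\in\X^2$, and the right side converges to some $\rho_1$. Since $\bar\psi=0$, the limit equation is $\op_{v^*}W+\T V=\rho_1$. By Lemma \ref{lm:lin}(a), this determines $\rho_1$. Theorem \ref{thm1}(a) now gives the expansion of $\Jv$.

Let $\mu$ arise from an implementation of $v^*$. Then, $\mu$-a.e., $R_0(z,u)\le\eps^3\varpi$ and $R_0(z,v_\eps(z,w))\le\eps\varpi$. Let $d_\eps(z)$ be the supremum of $h(y')|u-u'|$ over $|z'-z|\le\delta$ and over all $u,u'$ for which $R_0(z',u)$ and $R_0(z',u')$ are at most $\eps\varpi(z')$. Then $d_\eps\le M$, and $d_\eps(z)\to0$ unless $z$ is a tie. By \eqref{gap}, Lemma \ref{lm:dens}, and dominated convergence,
$$\int R_\eps\,d\mu\le C\eps^3+\eps\langle\varpi d_\eps,n\rangle\le C\eps^3+C\eps\|\varpi d_\eps/\omega_k\|_{L^2}=o(\eps).$$
The claim follows from \eqref{main}.
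\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
\emph{Step 1: the upper bound on the loss.} The maximizer $u$ in $H(z,p)$ is unique. It is given by $h(y)u=s(y,p_2/y)/y$, where $s(y,\varsigma)$ maximizes $\Phi(s)-\varsigma s$ over $[0,Myh(y)]$. By the assumption on $\Phi''$, the function $s$ is locally Lipschitz, with constant bounded by a power of $B$. It vanishes for $\varsigma\ge\Phi'(0)$. In particular $v^*$ is locally Lipschitz.

By Lemma \ref{lm:bdry}, there is $c_*>0$ such that $y^{-1}\le\varpi$ on the set $\mathcal N=\{\partial_2V\le\Phi'(0)y+c_*\}$. We deduce that
\begin{equation}\label{lip}
|D(hv^*)|\le\varpi\ \text{ a.e.},\qquad h(y)|v_\eps-v^*|\le\eps\varpi.
\end{equation}
On $\mathcal N$ this follows from the Lipschitz bound on $s$. Off $\mathcal N$ we have $v^*=0$. There $v_\eps=0$ as well unless $\eps|\sigma_\eps|>c_*$, in which case $M\le\eps M|\sigma_\eps|/c_*$.

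By \eqref{gap}, \eqref{lip}, and \eqref{mod}, any implementation of $v^*$ has $R_\eps\le\eps^2\varpi$. So \eqref{main} gives $\Jl(v^*)\ge\Jv-C\eps^2$.

\emph{Step 2: the remainders agree to order $o(\eps^2)$.} Let $\eps\to0$ along any sequence. Let $\mu$ and $\mu'$ be any stationary measures arising from implementations of $v^*$ and $v_\eps$, respectively. Put $g^*=g(z,v^*(z))$. By \eqref{lip}, both measures satisfy $|g(z,u)-g^*(z)|\le\eps\varpi$ a.e.

Apply \eqref{energy} with $g^\flat=g^*$, $\beta_1=\varpi$, and $\beta_2=\eps\varpi$. This gives $\|n-\bar n\|_{k+1}^2=O(\eps)$, where $k$ is the index in Lemma \ref{lm:exp}. By \eqref{tn}, $\|n-\tilde n\|_{k+1}\to0$. By \eqref{tn} with index $k+2$ and Rellich's theorem, the functions $\tilde n$ are precompact for $\|\cdot\|_{k+1}$.

For $\phi\in C_c^\infty$, testing \eqref{stat} with $e_\eps(D)\phi$ gives $\int\op_u\phi\,d\mu=O(\eps)$. So every limit $\pi(z)$ of $n$ is a probability density with $\int\pi\op_{v^*}\phi\,dz=0$. The diffusion generated by $\op_{v^*}$ is nondegenerate, has locally Lipschitz drift, and is positive recurrent by Lemma \ref{lm:lyap}. Hence $\pi$ is its unique invariant density, and it is positive; see \cite[Chapter 2]{ABG}. Thus $(n,j)\to(\pi,g^*\pi)$ in $\|\cdot\|_k$, and the same holds for $(n',j')$. Applying Lemma \ref{lm:exp} to the difference yields
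$$\mathcal I_\eps(n,j)-\mathcal I_\eps(n',j')=o(\eps^2).$$

The function $H$ is $C^1$, because $g$ and $\varphi$ are $C^1$ and the maximizer is unique. By \eqref{morrey}, for $|e|\le\delta$,
$$p_\eps(z+e,w)=p_\eps(z,w)+D^2V(z)e+O(\eps^{7/3}\varpi).$$
So the increments of $p_\eps$ and $F_\eps$ are linear in $e$ up to $o(\eps^2)$, locally uniformly. The linear terms vanish on convolution with the even kernel $\varrho_\delta$. The tails are controlled by \eqref{mod} and \eqref{stat}. Hence $\mathcal M_\eps(\mu)$ and $\mathcal M_\eps(\mu')$ are $o(\eps^2)$. As $\int R_\eps\,d\mu'=O(\eps^3)$, \eqref{main} gives
\begin{equation}\label{diff}
\int\varphi\,d\mu'-\int\varphi\,d\mu=\int R_\eps\,d\mu+o(\eps^2).
\end{equation}

\emph{Step 3: the lower bound on the loss.} By Lemma \ref{lm:ball}, there is a closed ball $O$ on which $0<v^*<M$ and $D\partial_2V\ne0$. On $O$ the maximum is interior and $\Phi''$ is bounded, so
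$$R_\eps(z,w,v^*(z))\ge c\eps^2\sigma_{\eps,2}^2,\qquad \sigma_{\eps,2}=\partial_2W_\eps+\psi\cdot D\partial_2V.$$
Since $\bar\psi=0$, we have $\bar{\sigma_{\eps,2}^2}\ge\bar{(\psi\cdot D\partial_2V)^2}\ge c$ on $O$. Take a continuous $\phi\not\equiv0$, supported in $O$, with $0\le\phi\le1$. The functions $\sigma_\eps(\cdot,w)$ are equicontinuous on $O$ and $n\to\pi$. Therefore
$$\liminf\eps^{-2}\int R_\eps\,d\mu\ge c\liminf\int\phi\,\sigma_{\eps,2}^2\,d\mu\ge c\int\phi\pi\,dz>0.$$
The sequence and the measures were arbitrary, so \eqref{diff} gives $\Ju(v^*)\le\Jv-c'\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We choose an environment with $A=2I$. The unharvested limit then has generator $\op_0=\Delta+(3-x-y,\,x-y-1)\cdot D$.

Let $M\to0$. By Lemma \ref{lm:lin}(b), used with the control set $[0,1]$, the functions $U^M=V/M$ are bounded in $\X^2$. They solve
$$\op_0U^M+h(y)(y-M\partial_2U^M)^+=\rho^*/M,$$
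so they are bounded in $\X^3$. They converge weakly in $W^{3,6}_{\rm loc}$ to the normalized solution $U\in\X^3$ of $\op_0U+yh(y)=\text{const}$. The same argument for the equation defining $\rho_1$ shows that $\rho_1/M$ tends to the constant $\rho_1^0$ in $\op_0W+\T U=\rho_1^0$.

The probability density $\pi_0=x^2ye^{-x-y}$, taken with respect to $dz$, satisfies $\op_0^*\pi_0=0$. This is a product form of the skew-symmetric type studied in \cite{OO}. The product of $\pi_0$ with any tempered function is integrable, so $\rho_1^0=\int\pi_0\T U\,dz$.

Let $\vartheta=\frac12y^2-3y+\ln y$. Direct differentiation gives
$$\op_0^*(\vartheta\pi_0)=\pi_0\big[2y^2-3y+(3-x-y)(y^2-3y+1)\big]=(\partial_1+\partial_2)\partial_2^2\pi_0.$$
Under $\pi_0$, the variable $y$ is standard exponential. Integrating by parts, we find
$$\int\pi_0\,(\partial_1+\partial_2)\partial_2^2U\,dz=-\int\vartheta\pi_0\,\op_0U\,dz=\operatorname{Cov}_{\pi_0}\big(y-ye^{-y},\vartheta\big)=\tfrac14\big(\ln2-\tfrac34\big)\ne0.$$
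Cubes of linear forms span the cubic forms. Hence there is a unit vector $e$ with $\int\pi_0(e\cdot D)^3U\,dz\ne0$.

Let $\nu$ be the law of $r=\alpha e+\alpha'e^\perp$, where $\alpha$ and $\alpha'$ are independent. Here $\alpha$ equals $2$ or $-1/2$ with probabilities $1/5$ and $4/5$, and $\alpha'=\pm1$ with equal probabilities. Take $Q\phi=\bar\phi-\phi$. Then $\psi=r$, $A=2I$, and $\kappa_3=\bar{(\zeta\cdot r)^3}=\frac32(e\cdot\zeta)^3$. Thus $\rho_1^0\ne0$.
\end{proof}

\section{Concluding Remarks}\label{sec:rem}
The two corrections in \eqref{hjbe} have different roles. The term $\eps\T V$ accounts for the skewness of the noise, and it produces the first-order change of the optimal yield in Theorem \ref{thm2}(a). The term $\eps D^2V\psi(w)$ lets the effort respond to the current environment. When $\Phi$ is concave, $R_\eps$ is convex in $u$. In that case the Lipschitz Markov feedback $v_\eps(\cdot,w)*\varrho_{\eps^3}$ also satisfies $R_\eps\le\eps^3\varpi$, and so loses only $O(\eps^2)$.

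Two questions are not settled here.
\begin{itemize}
\item[(a)] For linear revenue the corrected policy loses $O(\eps^2)$, but for the uncorrected bang-bang policy we have proved only $o(\eps)$. Its exact order should depend on whether $y-\partial_2V$ has critical points on its zero set.
\item[(b)] As in \cite{NY}, we assume that $A$ is positive definite. This excludes two-state environments, and it is used in both the Fourier and the elliptic estimates.
\end{itemize}

\appendix
\section{Appendix}\label{sec:apd}
We use the weak and strong maximum principles and the $W^{2,p}$ estimates for strong solutions of uniformly elliptic equations with locally bounded drift \cite[Chapter 9]{GT}. Rescale the interior estimate on balls of radius $1/B(z)$, where the drift becomes bounded. This shows that, for measurable $v$ and $\alpha\in[0,1]$,
\begin{equation}\label{int}
\|W\|_{W^{2,6}(\Bb_1(z))}\le CB(z)^C\big(\|W\|_{L^\infty(\Bb_2(z))}+\|\op_vW-\alpha W\|_{L^6(\Bb_2(z))}\big).
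\end{equation}
Let $E$ be a fundamental solution of $\Delta_A$, cut off smoothly outside $\Bb_1(0)$. For $f\in\X^0$ we have $E*f\in\X^2$, and $\Delta_A(E*f)-f$ is tempered, with bounds depending only on the bound for $f$.

\begin{lm}\label{lm:lin}
Let $v:\R^2\to[0,M]$ be measurable, $\alpha\in[0,1]$, and $W\in\X^2$ with $W(0)=0$.
\begin{itemize}
\item[\rm(a)] If $\op_vW-\alpha W\ge0$, then $W=0$.
\item[\rm(b)] If $\op_vW-\alpha W+f=\rho$ and $f$ ranges over a bounded set of $\X^0$, then $(W,\rho)$ is bounded in $\X^2\times\R$, uniformly in $v$ and $\alpha$.
\end{itemize}
\end{lm}

\begin{proof}
(a) Choose $\V=\V_{\theta,k}$ with $W=o(\V)$, and a closed ball $O\ni0$ outside which $\op_u\V<0$. The maximum principle gives $W\le\max_OW+t\V$ for every $t>0$. So $W$ attains a nonnegative global maximum, and it is constant by the strong maximum principle.

(b) After adding $E*f-(E*f)(0)$ to $W$, we may assume $|f|\le\varpi$. Given $\theta$, choose $\V=\V_{\theta,k}$ with $|f|\le C\V$, and a closed ball $O\ni0$ outside which $\op_u\V\le-c\V$. Then
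\begin{equation}\label{bar}
|W|\le\max_O|W|+C(1+|\rho|)\V.
\end{equation}
To justify the maximum principle at infinity, take $k'$ with $W=o(\V_{\theta,k'})$. For large $C'$, the function $\V_{\theta,k'}+C'\V$ is a supersolution outside $O$. Add a small multiple of it to the right side of \eqref{bar}, and let the multiple tend to $0$.

By \eqref{bar} and \eqref{int}, it suffices to bound $m=|\rho|+\max_O|W|$ for one fixed $\theta$. Suppose that $m\to\infty$ along a sequence. Then $W/m$ is bounded in $\X^2$. Pass to a subsequence along which $W/m$ converges in $C^1_{\rm loc}$, $v$ converges weakly$^*$, and $\alpha$ and $\rho/m$ converge. Since $g$ is affine in $u$, the limit satisfies $\op_vW-\alpha W=\rho$, $W(0)=0$, and $|\rho|+\max_O|W|=1$. This contradicts (a), applied to $W$ or to $-W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:hjb}]
Both equations have the form $\Delta_AW+\tilde H(z,DW)=\rho$, where $\tilde H(\cdot,0)\in\X^0$ and, for measurable $p(z)$ and $p'(z)$,
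\begin{equation}\label{mv}
\tilde H(z,p)-\tilde H(z,p')=g(z,v(z))\cdot(p-p')\quad\text{for some measurable }v.
\end{equation}
Indeed, the difference lies between its values for the two averaged maximizers, and $g$ is affine in $u$. For \eqref{hjbe}, the condition on $\tilde H(\cdot,0)$ uses $V\in\X^3$, which is proved below. Uniqueness follows from \eqref{mv} and Lemma \ref{lm:lin}(a).

For existence, shift $W$ by $E*\tilde H(\cdot,0)$, so that we may assume $\tilde H(\cdot,0)$ is tempered. For $\alpha\in(0,1]$, solve $\Delta_AW+\tilde H(z,DW)=\alpha W$ on a large ball with zero boundary values. This is possible by the Leray--Schauder theorem, since \eqref{mv} provides the linear a priori estimates. The maximum principle and Lemma \ref{lm:lyap} give $|W|\le C(\V_{\theta,k}+1/\alpha)$ for each $\theta$ and suitable $k$, uniformly in the ball. By \eqref{int} we obtain a solution $W^\alpha\in\X^2$ on $\R^2$. Lemma \ref{lm:lin}(b) bounds $W^\alpha-W^\alpha(0)$ and $\alpha W^\alpha(0)$ uniformly in $\alpha$. Letting $\alpha\to0$ along a subsequence gives a solution.

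The function $H$ is locally Lipschitz, with constant at most $CB^2(1+|p|)$. Thus $\Delta_AV=\rho^*-H(z,DV)\in\X^1$, and so $V\in\X^3$. Finally, by \eqref{mv}, there is a measurable $v$ with
$$\op_vW_\eps+\eps^{-1}\big[\bar{H(z,DV+\eps D^2V\psi)}-H(z,DV)\big]+\T V=(\rho_\eps-\rho^*)/\eps.$$
The last two terms on the left are bounded in $\X^0$, so Lemma \ref{lm:lin}(b) applies.
\end{proof}

\begin{lm}\label{lm:tie}
If $\Phi$ is concave and strictly increasing, the ties have Lebesgue measure zero.
\end{lm}

\begin{proof}
At a tie, $\varsigma=\partial_2V/y$ is the slope of $\Phi$ on some interval. There are countably many such slopes, and all are positive. Fix one, and let $K$ be the corresponding set of ties. On $K$ the concave function $\Phi(s)-\varsigma s$ attains its global maximum inside the allowed range. So \eqref{hjb} shows that $\op_0V$ is constant on $K$. Also, with $U=V-\varsigma y$, we have $\partial_2U=0$ on $K$.

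The gradient of a Sobolev function vanishes a.e. on each of its level sets. Hence $D\partial_2U$, $D^2\partial_2U$, and $\partial_2\op_0V$ vanish a.e. on $K$. Expanding $\partial_2\op_0V$ and dividing by $y$, we get
$$\varsigma\big(\tfrac12a_{22}-a_2-2b_2y+c_2x\big)-c_1\partial_1U=0\quad\text{a.e. on }K.$$
The left side is $C^1$. Differentiating once more in $z_2$ gives $-2b_2\varsigma y=0$ a.e. on $K$. So $K$ is null.
\end{proof}

The remaining two lemmas assume the hypotheses of Theorem \ref{thm2}(b). In this case $\rho^*>0$. Otherwise $\op_MV\le-\varphi(\cdot,M)<0$, which contradicts Lemma \ref{lm:lin}(a).

\begin{lm}\label{lm:bdry}
Let $c_*=b_1\rho^*/(2\lambda)$. Then $y^{-1}\le\varpi$ on $\{\partial_2V\le\Phi'(0)y+c_*\}$. Moreover, for each fixed $x$, we have $v^*=0$ for all small $y$.
\end{lm}

\begin{proof}
Let $U=V-(\rho^*/\lambda)(c_2z_1+b_1z_2)$. Since $\op_u(c_2z_1+b_1z_2)=\lambda+O(y)$ and $\varphi=O(y)$, we have $\op_{v^*}U=O(y)$.

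\emph{Step 1: a bound on $U$.} Take $l>c_2/b_1$ and a small $\gamma\in(0,1)$. Then
$$\op_u\big[y^\gamma+(x^ly)^\gamma\big]\le y^\gamma\big[-c(1+y)+Cx+x^{l\gamma}(C-cx)\big].$$
The bracket on the right is at most $-c(1+y)/2$, except on a set $\{x_0\le x\le x_1,\ y\le y_1\}$ with $x_0>0$, where it is bounded. Next let $\ell=1+\ln\V_{\theta_0,2}\asymp1+|z|$. By concavity and Lemma \ref{lm:lyap}, $\op_u\ell^{1/3}\le-c\ell^{-2/3}$ outside a compact set. This dominates $y^\gamma$ on the exceptional set as $y\to0$. Thus
$$\Upsilon=\ell^{1/3}+y^\gamma+(x^ly)^\gamma$$
satisfies $\op_u\Upsilon\le-cy$ outside a compact set. The maximum principle, used as for \eqref{bar}, gives $|U|\le C\Upsilon$.

\emph{Step 2: a bound on $\partial_2U$.} Let $Z^\circ$ start at $z$ and solve $dZ^\circ=g^\circ(Z^\circ)\,dt+d\beta$. Here $g^\circ=(a_1-b_1x,\,-a_2+c_2x)$, and $\beta$ is a Brownian motion with covariance $A$. The generator $\op^\circ$ of $Z^\circ$ commutes with $\partial_2$, so \eqref{hjb} gives
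$$|\op^\circ\partial_2U|=\big|\partial_2[H(z,DV)-g^\circ\cdot DV]\big|\le y\varpi.$$
Solving the logistic equation gives $b_1\int_0^tX^\circ ds=\ln\big(1+b_1x\int_0^te^{a_1s+\beta_1(s)}ds\big)$. Hence
\begin{equation}\label{path}
|Z^\circ(t)-z|\le C\Big(1+t+\ln B(z)+\sup_{s\le t}|\beta(s)|\Big).
\end{equation}
Given $\beta_1$, the path $Z_1^\circ$ is determined and $Z_2^\circ(T)$ is Gaussian with variance $T\det A/a_{11}$. Gaussian integration by parts gives
$$|\E\,\partial_2U(Z^\circ(T))|\le CT^{-1/2}\big(\E\,U(Z^\circ(T))^2\big)^{1/2}.$$
Apply the It\^o--Krylov formula to $\partial_2U\in W^{2,6}_{\rm loc}$, and use Step 1 and \eqref{path}. For $y\le1$, $T\ge1$, and every $\theta>0$, we obtain
$$|\partial_2U(z)|\le CT^{-1/2}(1+|z|+T)^{1/3}+C_\theta\,y^\gamma e^{\theta|z|}\big(B(z)e^T\big)^{C_\theta}.$$

Given $K\ge1$, choose $\theta<\gamma/(2K+2)$ and then $\iota>0$ small, and put $T=\iota|z_2|$. The right side tends to $0$ as $y\to0$, uniformly in the sector $-K|z_2|\le z_1\le\iota|z_2|$. In this sector, therefore, $\partial_2V\to2c_*$, which proves the second assertion. It also shows that, on the set in the statement,
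$$y^{-1}\le C_K+e^{|z|/K}+x^{1/\iota}.$$
Since $K$ is arbitrary, $y^{-1}$ is tempered on that set.
\end{proof}

\begin{lm}\label{lm:ball}
There is a closed ball on which $0<v^*<M$ and $D\partial_2V\ne0$.
\end{lm}

\begin{proof}
If $v^*\equiv0$, then $\op_0V=\rho^*>0$, which contradicts Lemma \ref{lm:lin}(a). By continuity of $v^*$ and Lemma \ref{lm:bdry}, the open set $O^*=\{0<v^*<M\}$ therefore contains a vertical segment $\{x=x_0,\ y_1<y<y_2\}$ with $y_1>0$ and $v^*=0$ at its lower end.

Suppose that $D\partial_2V=0$ throughout $O^*$. Then $\partial_2V$ equals a constant $\varsigma_0$ near the segment. The catch $s^*=yh(y)v^*$ satisfies $\Phi'(s^*)=\varsigma_0/y$ there. A nonnegative strictly concave function on $\R_+$ has positive derivative, so $\varsigma_0>0$. Differentiating \eqref{hjb} in $z_2$ gives
$$\varsigma_0s^*/y^2=c_1\partial_1V+b_2\varsigma_0.$$
The right side is constant along the segment, because $\partial_2\partial_1V=0$. The left side is positive and tends to $0$ at the lower end. This is a contradiction, and the lemma follows from the continuity of $D^2V$.
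\end{proof}

\end{document}
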